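\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\st}{\operatorname{star}}
\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\cmso}{\ensuremath{\mathit{CMS}_{0}}}
\newcommand{\mst}{\ensuremath{\mathit{MS}_{2}}}
\newcommand{\cmst}{\ensuremath{\mathit{CMS}_{2}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Defining classes of frame matroids in monadic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when monadic second-order definability passes from a class of biased graphs to the class of their frame matroids. For a minor-closed class it always passes to the connected matroids, and it passes to all the matroids exactly when they have finite index under direct sums. For an arbitrary class, in the logic with counting, the criterion is finite index under direct sums and $2$-sums. It follows that a minor-closed class of frame matroids is definable if and only if the class of its representations is.
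\end{abstract}

\maketitle

\section{Introduction}

Courcelle's theorem \cite{Cou90} made monadic second-order logic a standard tool in graph theory, and it is natural to ask which classes of matroids this logic can define \cite{Hli03}. A finite list of excluded minors always yields a sentence, but some minor-closed classes have no sentence at all \cite{MNW18}. Funk, Mayhew, and Newman \cite{FMN} proved that the bicircular matroids are definable, and conjectured the same for frame matroids. In both statements one starts from an easily defined class of biased graphs and asks about the matroids it represents. We answer this question for every definable class of biased graphs.

A \emph{biased graph} $\Omega$ is a graph with a collection of \emph{balanced} cycles, such that no theta subgraph has exactly two balanced cycles. A \emph{bicycle} is a minimal connected subgraph with more than one cycle. The circuits of the \emph{frame matroid} $F(\Omega)$ are the balanced cycles and the bicycles that contain no balanced cycle \cite{Zas91}. We call $\Omega$ a \emph{representation} of $F(\Omega)$, and we write $F(\cG)=\{F(\Omega)\colon\Omega\in\cG\}$. A class $\cG$ is \emph{minor-closed} if it is closed under deleting edges and contracting non-loop edges. We write \mso\ and \mst\ for the monadic second-order logics of matroids and of biased graphs, and \cmso\ and \cmst\ for their extensions by modular counting (see Section~\ref{logic}).

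Let $\cM$ be a class of matroids. Declare $M$ and $M'$ equivalent when, for every matroid $L$, both or neither of $M\oplus L$ and $M'\oplus L$ lie in $\cM$. If there are finitely many equivalence classes, then $\cM$ has \emph{finite index under direct sums}. Our main result is the following.

\begin{theorem}\label{main}
Let $\cG$ be a minor-closed, \mst-definable class of biased graphs. Then the class of connected matroids in $F(\cG)$ is \mso-definable. The whole of $F(\cG)$ is \mso-definable if and only if it has finite index under direct sums. In particular, it is \mso-definable if $\cG$ is closed under disjoint unions.
\end{theorem}

If $\cG$ consists of the biased graphs in which every balanced cycle is a loop, we recover the theorem of \cite{FMN}. If $\cG$ consists of all biased graphs, we obtain the conjecture. Another choice gives the gain-graphic matroids over a finite group, since an \mst\ sentence can guess the gains and multiply them around each cycle. The first assertion also covers, for example, the biased graphs that embed in a given surface, and those without $k$ disjoint unbalanced cycles.

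With counting, we can dispense with minors. \emph{Finite index under $2$-sums} is defined as above with $\oplus_{2}$ in place of $\oplus$. Here $M$ and $M'$ are connected, $L$ is arbitrary, and each has a basepoint that is neither a loop nor a coloop.

\begin{theorem}\label{counting}
Let $\cG$ be any \cmst-definable class of biased graphs. Then $F(\cG)$ is \cmso-definable if and only if it has finite index under direct sums and under $2$-sums.
\end{theorem}

\begin{corollary}\label{transfer}
Let $\cM$ be a class of frame matroids, and let $\cG$ be the class of all representations of its members. Then $\cM$ is \cmso-definable if and only if $\cG$ is \cmst-definable. If $\cM$ is minor-closed, then $\cM$ is \mso-definable if and only if $\cG$ is \mst-definable.
\end{corollary}

Section~\ref{examples} shows that neither index condition is automatic, and that counting is needed in the first half of the corollary.

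The necessity of finite index is known: it is the Myhill--Nerode lemma of Mayhew, Newman, and Whittle \cite{MNW18}, in the general form due to Funk, Matthews, and Mayhew \cite{FMM}. Our theorems supply a converse for frame matroids. Bicircular matroids are now known to have finitely many excluded minors \cite{DFG}, but frame matroids have infinitely many \cite{CG18}. Jowett, Mayhew, Mo, and Tuffley \cite{JMMT} used monadic transductions to define several other classes. In \cite{FMM} it is announced, without proof, that Funk and Mayhew can define the gain-graphic matroids over a finite group. They use a transduction from frame matroids to representations, based on a structure theorem that is in preparation. We also use such a transduction, but construct it directly. The ideas of describing a graph by its vertex stars, and of evaluating sentences in the parts of a $2$-sum decomposition, come from \cite{FMN}. Unlike the proof there, our proof of Theorem~\ref{main} is not constructive, as it uses the Graph Minor Theorem.

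Sections~\ref{prelims} and~\ref{logic} collect the matroidal and logical tools. In Section~\ref{pocketfree} we recover a biased graph from its matroid, provided that it has no balanced part attached along two vertices. Section~\ref{reduce} deals with such parts and proves the main results.

\section{Preliminaries}\label{prelims}

We follow Oxley \cite{Oxl11}, and write $\lambda(A)=r(A)+r(E-A)-r(M)$. Graphs are finite and may have loops and parallel edges. A \emph{link} is an edge that is not a loop. Representations have no isolated vertices; we discard any that arise. Thus a representation of a connected matroid is connected. Classes are closed under isomorphism.

We identify edge sets with subgraphs, and call one \emph{balanced} if all its cycles are. A vertex is \emph{balancing} if it lies on every unbalanced cycle. For a vertex set $S$, let $E_{S}$ be the set of edges with an end in $S$, and let $\delta(S)$ be the set of links with exactly one end in $S$. The \emph{star} of a vertex $v$ is $\st(v)=E_{\{v\}}$. We call $S$ \emph{connected} if it induces a connected subgraph. Its \emph{neighbours} are the vertices outside $S$ that are adjacent to it.

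If $\Omega$ has vertex set $V$, then the rank of $X$ in $F(\Omega)$ is $|V|-b(X)$, where $b(X)$ counts the balanced components of $(V,X)$, isolated vertices included. Deleting an edge or contracting a link has the same effect on $F(\Omega)$ as on $\Omega$ \cite{Zas91}. The next two facts are standard.

\begin{proposition}\label{ear}
Let $A$ be a connected balanced subgraph, and let $P$ be a path that meets $A$ only in its two ends. If some cycle of $A\cup P$ through $P$ is balanced, then $A\cup P$ is balanced.
\end{proposition}

\begin{proof}
An edge of $P$ is spanned by the remaining edges, which form a connected balanced graph on $V(A\cup P)$. So $r(A\cup P)=|V(A\cup P)|-1$.
\end{proof}

\begin{proposition}\label{theta}
Let $S$ be a connected vertex set whose neighbours lie in $\{u,v\}$, where $u,v\notin S$ are distinct. If $E_{S}$ is unbalanced, then it contains an unbalanced cycle that misses $u$ or $v$.
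\end{proposition}

\begin{proof}
Suppose an unbalanced cycle in $E_{S}$ contains $u$ and $v$. Join the interiors of its two $u$--$v$ paths by a shortest path inside $S$. In the resulting theta, one of the two new cycles is unbalanced, and it misses $u$ or $v$.
\end{proof}

A \emph{pointed matroid} is a connected matroid with at least two elements, one of which is the basepoint $p$. A \emph{network} is a graph $J$ with an ordered pair of distinct terminals, such that $M(J+p)$ is a pointed matroid, where $p$ is a new edge joining the terminals. We say that $J$ \emph{realises} this pointed matroid.

Let $e$ be an oriented link of $\Omega$. The \emph{link-sum} $\Omega[e\leftarrow J]$ is obtained by substituting $J$ for $e$. Cycles inside $J$ are balanced, and a cycle that crosses $J$ has the bias of the corresponding cycle through $e$. The \emph{loop-sum} of two biased graphs with a common unbalanced loop $p$ is obtained by identifying the two ends of $p$ and deleting $p$.

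\begin{theorem}[DeVos, Funk, and Pivotto {\cite[Section 3]{DFP}}]\label{dfp}
Link-sums and loop-sums represent the corresponding $2$-sums. A $2$-sum of connected matroids is frame if and only if one of them is graphic and the other is frame, or each has a representation in which the basepoint is an unbalanced loop.
\end{theorem}

Any non-loop element of a graphic matroid can be represented by an unbalanced loop: delete one of its ends, and turn the links there into unbalanced loops. So if a $2$-sum of connected matroids is frame, then it is represented by a link-sum or loop-sum of representations of those matroids.

Let $M$ be connected and let $\lambda(A)=1$. The \emph{summand} $M_{A}$ is the pointed matroid on $A\cup p$ whose circuits are the circuits of $M|A$, and the sets $(Z\cap A)\cup p$ where $Z$ is a circuit meeting both $A$ and $E-A$. A partition of $E$ into such sets has a \emph{torso}. This is a matroid on the parts, whose circuits are the sets of parts met by a circuit of $M$ that lies in no single part. If we name each part by one of its elements, the torso is a connected minor of $M$, and $M$ is recovered from it by $2$-sums with the summands.

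Fix $p\in E$. Among the sets $A\subseteq E-p$ with $\lambda(A)=1$, call $A$ \emph{strong} if each of the others is disjoint from or nested with $A$. The strong sets form a laminar family that includes $E-p$ and its singletons. We use the following consequences of the Cunningham--Edmonds decomposition \cite{CE80}; see \cite[Section 8.3]{Oxl11}.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item If $A$ is strong and $|A|>1$, then the children of $A$ together with $E-A$ have a torso that is a circuit, a cocircuit, or a $3$-connected matroid with at least four elements.
\item If a partition has a $3$-connected torso with at least four elements, then every $2$-separation of $M$ has a side within one part.
\item If, moreover, $M$ is graphic, then this torso is $M(R)$ for a unique $3$-connected graph $R$, whose stars are the non-separating cocircuits \cite{Tut63}. The graphs with cycle matroid $M$ are those obtained from $R$ by substituting networks that realise the summands.
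\end{enumerate}

Finally, we need the Graph Minor Theorem with labels.

\begin{theorem}[Robertson and Seymour \cite{RS20,RS23}]\label{gmt}
In any infinite sequence of graphs, each with a distinguished edge, some term is isomorphic to a minor of a later term, with the distinguished edges corresponding.
\end{theorem}

\section{Monadic second-order logic}\label{logic}

In \mso, variables stand for sets of elements, and the atomic formulas express inclusion and independence. Circuits, cocircuits, components, the condition $\lambda(A)\leq1$, and the presence of a fixed (pointed) minor are all expressible \cite{FMN}. Hence so is being graphic. In \mst, variables stand for sets of vertices or edges, and the atomic formulas express inclusion, incidence, and being a balanced cycle. The counting logics can also say that the size of a set has a given residue modulo a fixed integer. A \emph{parameter} is an additional free set variable. A labelling of the elements by a fixed finite set can be given by parameters.

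Suppose that one structure is built from boundedly many copies of the elements of another, with its domain and predicates described by formulas with parameters. Then a sentence about the new structure can be rewritten as a formula about the old one. This is \emph{backwards translation} \cite{CE12}, and we use it freely. It applies to minors, summands, and torsos, and to the passage from $\Omega$ to $F(\Omega)$. It also applies when labelled elements are replaced, by $2$-sums or link-sums, with objects from a fixed finite list. Link-sums require an orientation, and every orientation can be given by parameters \cite{Cou95}: choose a rooted depth-first spanning tree and list the links that point towards the root.

The stars of a connected graph determine it, except that the single set $E$ can arise from a one-vertex graph or from a loopless two-vertex graph. We let one extra parameter decide between these, and do not mention it again.

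\begin{proposition}\label{stars}
Let $\sigma[D]$ be an \mso\ formula with parameters, and let $\psi$ be an \mst\ sentence about biased graphs with labelled edges. There is an \mso\ formula which says that the sets satisfying $\sigma$ are the stars of a connected representation of the matroid, and that this representation satisfies $\psi$. The same holds with counting.
\end{proposition}

\begin{proof}
As in \cite[Section 3]{FMN}, we can say that each element lies in one or two of the sets, and we can then express connectivity, cycles, and bicycles in the resulting graph. Declare a cycle balanced when it is a circuit, and require the circuits to be those of the frame matroid. To quantify over vertices, choose a spanning tree and the star of a root. Represent every other vertex by the first edge of its path to the root. A vertex set becomes a set of tree edges together with one bit.
\end{proof}

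\begin{proposition}\label{composition}
Let $\psi$ be an \mst\ sentence. The biased graphs, with or without a distinguished oriented edge, can be divided into finitely many \mst-definable classes with the following property. Replacing one operand of a disjoint union, link-sum, or loop-sum by another from the same class does not affect the truth of $\psi$. The same holds with counting.
\end{proposition}

\begin{proof}
This is the usual composition argument \cite{CE12}, applied to types of large enough quantifier rank. The extra predicate causes no difficulty. Whether $X$ is a balanced cycle of the sum is a Boolean combination of \mst\ statements about the two operands and their intersections with $X$.
\end{proof}

The next device appears, in various forms, in \cite{Boj23,CGKKK}.

\begin{proposition}\label{laminar}
Let a formula define a laminar family consisting of a set, all its singletons, and some of its other non-empty subsets. For each $t$, a fixed \cmso\ formula with parameters can describe every labelling of this family by $\{1,\ldots,t\}$.
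\end{proposition}

\begin{proof}
Choose a first and a second child of each non-singleton member. We give the elements weights in $\mathbb{Z}_{3}$, by prescribing the total weights of the members from the top down. If $A$ has total $s\neq0$, give its first child total $s$ and the others $0$. If $s=0$, give the first child $1$, the second $-1$, and the others $0$. First children can now be recognised in \cmso, and another weighting identifies second children. Send each non-singleton member to the element reached by moving to its second child and then repeatedly to first children. This map is definable and injective, so labels can be stored on elements.
\end{proof}

\section{The pocket-free case}\label{pocketfree}

A \emph{pocket} is a non-empty connected vertex set $S$ with at most two neighbours, such that $E_{S}$ is balanced. In this section we define the stars of a pocket-free biased graph from its matroid.

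We start with graphs that have a good supply of loops. A biased graph $H$ is \emph{anchored} if its loops are unbalanced, and every component of $H$, and of $H-x$ for each vertex $x$, contains a loop.

\begin{lemma}\label{key}
There is an \mso\ formula $\sigma[D,\Lambda]$ such that, whenever $H$ is anchored and pocket-free and $\Lambda$ is its set of loops, the sets $D$ satisfying $\sigma$ in $F(H)$ are exactly the stars of $H$.
\end{lemma}

\begin{proof}
Let $H$ have vertex set $V$ and edge set $E$, and let $Q=F(H)$. Form $\widehat{H}$ by adding a vertex $\rho$ and turning each loop into a link to $\rho$. Then $\widehat{H}$ is connected, and remains so when any vertex in $V$ is deleted. Let $N=M(\widehat{H})$. We first define $N$ from $Q$ and $\Lambda$.

\begin{claim}\label{cyclematroid}
A set is dependent in $N$ if and only if it is dependent in $Q$ or contains a non-empty set $(Y_{1}\cap Y_{2})-\Lambda$, where $Y_{1}$ and $Y_{2}$ are circuits of $Q$, each with exactly one element in $\Lambda$, and $(Y_{1}\cup Y_{2})-\Lambda$ is independent in $Q$.
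\end{claim}

\begin{proof}
A circuit of $N$ is a cycle of $H\ba\Lambda$, or consists of two loops and a possibly trivial path between them. Every circuit of $Q$ contains one of these. Each of them is a circuit of $Q$, apart from the unbalanced cycles of $H\ba\Lambda$.

Let $C$ be such a cycle. As $H$ is anchored and $C$ has at least two vertices, no single vertex separates $V(C)$ from the vertices with loops. By Menger's Theorem there are two disjoint paths from $C$ to such vertices, each meeting $C$ only in its first vertex. Adding to $C$ one path and its loop gives circuits $Y_{1}$ and $Y_{2}$ as described, with $Y_{1}\cap Y_{2}=C$.

Conversely, let $Y_{1}$ and $Y_{2}$ be as described. Each $Y_{i}-\Lambda$ is connected and contains a cycle. Their union is connected and independent in $Q$, so it has only one cycle. This cycle lies in $(Y_{1}\cap Y_{2})-\Lambda$.
\end{proof}

In the rest of the proof, cuts are taken in $\widehat{H}$. A cocircuit of $N$ has the form $\delta(S)$, where $S\subseteq V$ and both $S$ and $\widehat{H}-S$ are connected. One component of $H\ba\delta(S)$ has vertex set $S$ and no loops, and all the others contain loops. The rank formula therefore gives:
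\begin{equation}\label{bond}
\begin{gathered}
\delta(S)\text{ is a cocircuit of }Q\text{ if and only if}\\
\text{the set of links with both ends in }S\text{ is balanced.}
\end{gathered}
\end{equation}

\begin{claim}\label{startest}
A set $D$ is a star of $H$ if and only if it is a cocircuit of both $N$ and $Q$ and the following holds. For every non-empty separator $Y$ of $Q\ba D$ that is disjoint from $\Lambda$, some cocircuit of $N$ contained in $D\cup Y$ is not a cocircuit of $Q$.
\end{claim}

\begin{proof}
Suppose $D=\delta(S)$ satisfies the conditions and $|S|>1$. Let $Y$ be the set of links inside $S$. Then $Y$ is a non-empty separator of $Q\ba D$, and is balanced by \eqref{bond}. If a cocircuit $\delta(S')$ of $N$ lies in $D\cup Y$, then it contains no edge of the connected graph $\widehat{H}-S$, so $S'\subseteq S$. Hence it is a cocircuit of $Q$, a contradiction. So $|S|=1$ and $D$ is a star.

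Now let $D=\st(v)$. It is a cocircuit of $N$, and of $Q$ by \eqref{bond}. Let $Y$ be a separator as in the statement, and let $H_{0}=(H-v)\ba Y$. Since $r_{Q}(Y)>0$, the edges of $H_{0}$ have rank less than $|V|-1$, so $H_{0}$ has a balanced component. Let $W$ be the set of vertices in balanced components of $H_{0}$, and let $R$ be the set of edges in the other components. Let $S$ be the vertex set of a component of the subgraph of $H$ induced by $W$, and let $X=E_{S}-D$.

There is no loop at any vertex of $S$, so $S$ has a neighbour in $H-v$. Each such neighbour lies in $V(R)$, and all edges from $S$ to $V(R)$ are in $Y$. Circuits of $Q$ are connected subgraphs. So a circuit in $X\cup R$ that met both $X$ and $R$ would meet both $Y$ and its complement, which is impossible. Hence
\[
r_{Q}(X)=r_{Q}(X\cup R)-r_{Q}(R)=|S|,
\]
because all components of $R$ and of $X\cup R$ are unbalanced. As $X$ is connected, it follows that $X$ is balanced and that $S$ has exactly one neighbour, $x$, in $H-v$.

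The component of $H-x$ containing $S$ has a loop, so $v$ is also a neighbour of $S$. Since $S$ is not a pocket, Proposition~\ref{theta} gives an unbalanced cycle in $E_{S}$ that misses $v$ or $x$. It is not contained in $X$, so it consists of links inside $S\cup v$. Both $S\cup v$ and $\widehat{H}-(S\cup v)$ are connected, the latter because $S$ is attached to the rest of $\widehat{H}-v$ only at $x$. Thus $\delta(S\cup v)$ is a cocircuit of $N$ contained in $D\cup Y$. By \eqref{bond} it is not a cocircuit of $Q$.
\end{proof}

The conditions in both claims are expressible in \mso.
\end{proof}

We obtain anchored graphs by contracting unbalanced subgraphs. The next result limits the number of contractions we need.

\begin{lemma}\label{nine}
A connected unbalanced biased graph has nine unbalanced cycles, not necessarily distinct, such that every vertex common to all of them is balancing.
\end{lemma}

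\begin{proof}
If there is an unbalanced loop, take it, together with an unbalanced cycle missing its vertex if one exists. So assume there is none. Let $A$ be a maximal balanced connected spanning subgraph. For an edge $f\notin A$, every cycle of $A\cup f$ through $f$ is unbalanced, by Proposition~\ref{ear}. Let $I(f)$ be the set of vertices common to all these cycles. Applying Menger's Theorem in each block of $A$ between the ends of $f$, we find two of the cycles whose common vertices are exactly $I(f)$.

Fix $e\notin A$, and list $I(e)$ as $z_{0},\ldots,z_{m}$ in order along a path of $A$ between the ends of $e$. If $i<j<k$, then $z_{j}$ separates $z_{i}$ from $z_{k}$ in $A$. So each set $\{i\colon z_{i}\in I(f)\}$ is an interval. The intersection $I$ of all these intervals is the intersection of two of them. Hence we can choose six unbalanced cycles whose common vertices are the $z_{i}$ with $i\in I$. If $|I|\leq2$, two more cycles suffice. So let $I=\{a,\ldots,b\}$ with $b\geq a+2$, and let $W$ be the vertex set of the component of $A-\{z_{a},z_{b}\}$ containing $z_{a+1},\ldots,z_{b-1}$.

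Suppose $f\notin A$ has an end $w\in W$. A path in $A$ from $w$ to the other end of $f$ contains $z_{a}$ and $z_{b}$. We can reroute it through $W$ directly to the later of these two vertices, and so avoid the earlier one. This contradicts $z_{a},z_{b}\in I(f)$. Therefore $E_{W}\subseteq A$.

It follows that an unbalanced cycle meeting $W$ contains a $z_{a}$--$z_{b}$ path in $A$, and hence contains all of $z_{a+1},\ldots,z_{b-1}$. So if one of these vertices is not balancing, a single unbalanced cycle misses them all. Two further cycles deal with $z_{a}$ and $z_{b}$.
\end{proof}

\begin{theorem}\label{recover}
There is an \mso\ formula $\mathsf{Star}[D]$ with parameters that has the following property. Let $\Omega$ be a connected biased graph with no balanced loops, which is pocket-free or has at most two vertices. Then, for some values of the parameters, the sets satisfying $\mathsf{Star}$ in $F(\Omega)$ are exactly the stars of $\Omega$.
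\end{theorem}

\begin{proof}
We give a formula for each of three cases, and use further parameters to select the case. If there are at most two vertices, their stars are parameters. So assume that the vertex set $V$ has at least three members. As $V$ is not a pocket, $\Omega$ is unbalanced.

Call $U\subseteq V$ \emph{good} if it induces a connected unbalanced subgraph and $\Omega-x$ is connected for every $x\notin U$. Let $U$ be good and let $Z$ be the set of edges with all ends in $U$. Form $H$ from $\Omega-U$ by turning each link from a vertex $y\notin U$ to $U$ into an unbalanced loop at $y$. The rank formula shows that $F(H)=F(\Omega)/Z$, and goodness implies that $H$ is anchored. A pocket of $H$ has no loops, so it has no neighbour in $U$ and would be a pocket of $\Omega$. Therefore Lemma~\ref{key}, applied in $F(\Omega)/Z$, defines exactly the stars of the vertices outside $U$.

Suppose $\Omega$ has no cut vertex. If $u$ and $v$ were distinct balancing vertices, any component of $\Omega-\{u,v\}$ would be a pocket, by Proposition~\ref{theta}. So there is at most one balancing vertex, and we make its star a parameter. The vertex sets of the nine cycles from Lemma~\ref{nine} are good, and every other vertex is outside one of them. This case is complete.

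Now suppose there is a cut vertex. Ignoring loops, consider the end-blocks $B$ of $\Omega$; there are at least two. Let $z_{B}$ be the cut vertex in $B$, and let $I_{B}=V(B)-z_{B}$ be its \emph{interior}. Since $I_{B}$ is not a pocket, $E_{I_{B}}$ is unbalanced. Removing from $V$ the interiors of some, but not all, end-blocks leaves a good set. So two good sets define exactly the stars of the interior vertices. From these we can define the sets $E_{I_{B}}$, as the unions of the connected clusters of intersecting stars.

In each $E_{I_{B}}$, choose a spanning tree and an edge $e_{B}$ that forms an unbalanced cycle with it. Contract the tree, and delete the other edges of $E_{I_{B}}$ except $e_{B}$. In the resulting minor $H$, each end-block has been replaced by an unbalanced loop at $z_{B}$. Let $x$ be a vertex of $H$. A component of $H-x$ containing no $z_{B}$ would be a component of $\Omega-x$ containing the interior of no end-block, which is impossible. So $H$ is anchored. A pocket of $H$ contains no $z_{B}$, and so would be a pocket of $\Omega$. Hence Lemma~\ref{key} defines the stars of $H$.

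Let the parameter $R$ be the union of the sets $E_{I_{B}}\cap\st(z_{B})$. To convert a star of $H$ into the corresponding star of $\Omega$, we replace each $e_{B}$ in it by $R\cap E_{I_{B}}$. This operation is definable, and gives the remaining stars.
\end{proof}

\section{Reducing to the pocket-free case}\label{reduce}

Pockets cannot in general be recovered from the matroid, since they may contain long series classes in an arbitrary order. Instead we collapse them to links, and remember a finite amount of information about each.

\subsection*{Decompositions of biased graphs}

\begin{proposition}\label{core}
Let $F(\Omega)$ be connected, with at least two elements. Then $\Omega$ is obtained by substituting networks for the links of a biased graph $\Omega_{1}$ such that:
\begin{enumerate}
\item $F(\Omega_{1})$ is connected and has at least two elements;
\item $\Omega_{1}$ is a balanced cycle of length two, or has no such cycle and no pocket;
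\item every series class of $F(\Omega_{1})$ has at most five elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Omega_{1}$ with as few edges as possible, subject to (i) and to $\Omega$ being obtained from it by substitution. Let $E$ be its edge set. A \emph{piece} is a non-empty connected balanced set $P\subsetneq E$ with at most two \emph{attachments}, that is, vertices incident with both $P$ and $E-P$.

Each edge of a piece $P$ lies in a circuit that meets $E-P$. Such a circuit meets $P$ in a forest whose leaves are attachments. So there are exactly two attachments, and every edge of $P$ lies on a path in $P$ between them. Thus $P$ is a network. By Proposition~\ref{ear}, the bias of a cycle crossing $P$ does not depend on its route through $P$. Hence $\Omega_{1}=\Omega_{2}[e\leftarrow P]$ for some $\Omega_{2}$ satisfying (i). By minimality, every piece is a single link joining its two attachments.

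If $\Omega_{1}$ is balanced, then $E-f$ is a piece for each edge $f$, so $\Omega_{1}$ is a cycle of length two and we are done. Otherwise, a balanced cycle of length two would be a piece. So would $E_{S}$ for any pocket $S$, and its attachments would be outside $S$. This proves (ii).

Suppose $\Sigma$ is a series class with $s\geq6$ elements. Deleting $\Sigma$ lowers the rank by $s-1$, so it leaves $s-1$ balanced components. Let $S$ be the vertex set of one that contains at most two of the $2s$ edge-ends of $\Sigma$. As $\Omega_{1}$ is connected and $S$ is not a pocket, exactly two edges of $\Sigma$ leave $S$, and they go to the same vertex. A circuit containing $\Sigma$ therefore contains a cycle in $E_{S}$. Two such components are not adjacent, for otherwise they would be the only components. So these cycles are edge-disjoint, and there are at most two of them. Counting ends gives $2s\geq3(s-1)-2$, a contradiction.
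\end{proof}

Let $\cG$ be definable in \mst\ or \cmst. For networks $J$ and $J'$, write $J\preceq J'$ if
\[
\Omega[e\leftarrow J']\in\cG\quad\text{implies}\quad\Omega[e\leftarrow J]\in\cG
\]
for every biased graph $\Omega$ and oriented link $e$. By Proposition~\ref{composition}, this quasi-order has finitely many equivalence classes, each definable in the same logic as $\cG$. Let $J_{1},\ldots,J_{t}$ represent them. Let $\cK_{i}$ be the class of pointed matroids realised by some network $J\preceq J_{i}$.

\begin{lemma}\label{reduction}
Let $\cG$ be \mst-definable, and let $\mathcal{C}$ be a class of connected matroids. Suppose that, for each $i$, an \mso\ formula $\kappa_{i}$ agrees with membership of $\cK_{i}$ on all summands of matroids in $\mathcal{C}$. Then some \mso\ sentence agrees with membership of $F(\cG)$ on $\mathcal{C}$. The same holds with counting.
\end{lemma}

\begin{proof}
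Matroids with at most one element can be listed separately. For the others, the sentence guesses a set $E_{1}\subseteq E$, a colouring of $E$ with five colours, a label $i(e)\in\{1,\ldots,t\}$ for each $e\in E_{1}$, and parameters for $\mathsf{Star}$. For $e\in E_{1}$, let $P_{e}$ be the union of all monochromatic sets $A$ with $\lambda(A)\leq1$ and $A\cap E_{1}=\{e\}$. The sentence asserts the following.
\begin{enumerate}
\item The sets $P_{e}$ partition $E$, and $\lambda(P_{e})=1$ for each $e$. Let $M_{1}$ be the torso, on the ground set $E_{1}$.
\item In $M_{1}$, the formula $\mathsf{Star}$ describes a representation $\Omega_{1}$ of $M_{1}$.
\item If $e$ is a loop of $\Omega_{1}$, then $P_{e}=\{e\}$. If it is a link, then the summand on $P_{e}$ satisfies $\kappa_{i(e)}$.
\item For some orientation of $\Omega_{1}$, substituting $J_{i(e)}$ for each link $e$ produces a member of $\cG$.
\end{enumerate}
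These conditions are expressible, by Proposition~\ref{stars} and backwards translation.

Suppose $M\in\mathcal{C}$ satisfies the sentence. For each link $e$, the summand on $P_{e}$ is realised by a network $J^{e}\preceq J_{i(e)}$. In the biased graph from (iv), replace $J_{i(e)}$ by $J^{e}$, one link at a time. We remain in $\cG$, and by Theorem~\ref{dfp} we end with a representation of $M$.

Conversely, let $M=F(\Omega)\in\mathcal{C}$ with $\Omega\in\cG$. Take $\Omega_{1}$ from Proposition~\ref{core}, with a network $J^{e}$ substituted for each link $e$. Name $e$ by an edge of $J^{e}$, and let $E_{1}=E(\Omega_{1})$. Put $A_{e}=E(J^{e})$ for links and $A_{e}=\{e\}$ for loops. The torso of this partition is $M_{1}=F(\Omega_{1})$. Colour $E_{1}$ so that elements in series in $M_{1}$ receive different colours, and give all of $A_{e}$ the colour of $e$.

We claim that $P_{e}=A_{e}$. Certainly $A_{e}\subseteq P_{e}$. Suppose that a monochromatic set $A$ with $\lambda(A)\leq1$ and $A\cap E_{1}=\{e\}$ meets $A_{f}$, where $f\neq e$. Then $f$ is a link with the same colour as $e$. As $M$ is connected, submodularity gives $\lambda(A\cup A_{f})\leq1$. Since $M_{1}$ is a minor of $M$, we get $\lambda_{M_{1}}(\{e,f\})\leq1$. So $e$ and $f$ are in series or in parallel in $M_{1}$. If they are parallel, they form a balanced cycle of length two. This is then all of $\Omega_{1}$, and they are also in series. In either case we contradict the colouring.

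Thus (i) holds, and Theorem~\ref{recover} supplies parameters for (ii). Choosing $J_{i(e)}$ equivalent to $J^{e}$ gives (iii) and (iv).
\end{proof}

\begin{corollary}\label{connected}
If $\cG$ is minor-closed and \mst-definable, then the class of connected matroids in $F(\cG)$ is \mso-definable.
\end{corollary}

\begin{proof}
Let $J\preceq J_{i}$, and let $K$ be a pointed matroid that is a minor of $M(J+p)$ with the same basepoint. Then $K$ is realised by a network $J'$ obtained from $J$ by deleting edges and contracting links. The terminals are not identified, since $p$ is not a loop of $K$. So $\Omega[e\leftarrow J']$ is always a minor of $\Omega[e\leftarrow J]$, and hence $J'\preceq J$. Therefore $K\in\cK_{i}$.

By Theorem~\ref{gmt}, the pointed graphic matroids outside $\cK_{i}$ have finitely many minimal members under pointed minors. So $\cK_{i}$ is defined by saying that the matroid is graphic and has none of these as a pointed minor. Now apply Lemma~\ref{reduction} to the class of all connected matroids.
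\end{proof}

\subsection*{Decompositions of connected matroids}

Without minors we need another argument. A connected matroid is \emph{$k$-tight} if every $2$-separation has a side with at most $k$ elements. Summands of $k$-tight matroids are $k$-tight.

\begin{lemma}\label{tight}
Let $\cG$ be \cmst-definable and let $k\geq1$. Some \cmso\ sentence agrees with membership of $F(\cG)$ on the $k$-tight matroids.
\end{lemma}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to express $K\in\cK_{i}$ for $k$-tight pointed graphic matroids $K$. We may assume that $K$ has more than $3k$ elements. Consider the sets $A$ with $|A|\leq k$ and $\lambda(A)=1$. If two of them intersect, then their union is another, by submodularity and tightness. So the maximal ones form a definable partition with at least four parts. Its torso is $3$-connected, by tightness.

By (D3), we can define the graph $R$ of the torso, and the graphs with cycle matroid $K$ arise from $R$ by substituting networks with at most $k$ edges. There are finitely many such networks, even when one edge may be marked as $p$. We guess an orientation of $R$ and a network for each edge, and check that it realises the corresponding summand. We then state that the substitution produces a graph $J+p$ with $J\preceq J_{i}$.
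\end{proof}

The next proof follows the pattern of Courcelle's proof that recognisable sets of unordered trees are definable with counting \cite{Cou90}.

\begin{lemma}\label{automaton}
Let $\cM$ be a class of matroids with finite index under $2$-sums. Suppose that, for each $k$, some \cmso\ sentence agrees with membership of $\cM$ on the $k$-tight matroids. Then the class of connected matroids in $\cM$ is \cmso-definable.
\end{lemma}

\begin{proof}
Say that pointed matroids $K$ and $K'$ have the same \emph{type} if, for every pointed matroid $L$, both or neither of $K\oplus_{2}L$ and $K'\oplus_{2}L$ are in $\cM$. There are finitely many types. Choose a representative of each, and finitely many \emph{tests} $L$ that distinguish them. Let $k$ bound the sizes of the representatives and tests. Replacing a summand that avoids the basepoint by another of the same type does not change the type of a pointed matroid. Taking $L=U_{1,2}$ shows that the type of $K$ determines whether $K\in\cM$.

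Let $M$ be connected, with at least two elements. Our sentence chooses $p$ and uses Proposition~\ref{laminar} to guess the type of $M_{A}$ for every strong set $A$. Singletons must have the type of $U_{1,2}$, and $E-p$ must have a type belonging to $\cM$. It remains to verify the type of each larger set $A$ from the types of its children. We consider the torso in (D1).

If the torso is a circuit or cocircuit, then $M_{A}$ is the series or parallel connection of the summands on the children. Each of these operations makes the types into a finite commutative semigroup. So the type of $M_{A}$ depends only on the number of children of each type, counted up to a fixed threshold and modulo a fixed integer. We can express this by choosing one element from each child.

Otherwise the torso is $3$-connected. Attach to it, by $2$-sums, the representative of the type of each child, and attach a test at $E-A$. The result is $k$-tight, by (D2). So we can express whether it is in $\cM$, by backwards translation. The answers for all the tests determine the type of $M_{A}$.

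By induction, the true labelling is the only one that passes all these local checks.
\end{proof}

\subsection*{Direct sums}

\begin{proposition}\label{residual}
Let $\cG$ be definable in \mst\ or \cmst, and let $L$ be a matroid. There is a class $\cG_{L}$, definable in the same logic, such that
\[
F(\cG_{L})=\{M\colon M\oplus L\in F(\cG)\}.
\]
If $\cG$ is minor-closed, then so is $\cG_{L}$.
\end{proposition}

\begin{proof}
Put $\Omega$ in $\cG_{L}$ if $\Omega=\Psi\ba E(L)$ for some $\Psi\in\cG$ with $F(\Psi)=F(\Omega)\oplus L$. The displayed equation is immediate. To define $\cG_{L}$, guess the ends of the boundedly many new edges, allowing new vertices. Declare a cycle balanced when it is a circuit of $F(\Omega)\oplus L$, and state that the result is a member of $\cG$ representing this matroid. Finally, an edge deletion or link contraction in $\Omega$ can be performed in $\Psi$, and it preserves the direct sum.
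\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{main} and \ref{counting}]
Let $\cM=F(\cG)$. The first assertion of Theorem~\ref{main} is Corollary~\ref{connected}. A \cmso-definable class has finite index under direct sums and $2$-sums \cite{FMM}, which proves the ``only if'' statements.

For the converses, the equivalence classes under direct sums form a finite commutative monoid. There are matroids $L_{1},\ldots,L_{s}$ such that the class of $M$ is determined by which of the classes $F(\cG_{L_{j}})$ contain $M$. The connected members of each $F(\cG_{L_{j}})$ are definable. In Theorem~\ref{main} this follows from Corollary~\ref{connected}. In Theorem~\ref{counting} it follows from Lemmas~\ref{tight} and~\ref{automaton}, since $F(\cG_{L_{j}})$ inherits finite index under $2$-sums from $\cM$.

Thus we can express the equivalence class of each component of a matroid. Membership of $\cM$ depends only on the number of components in each class, counted up to a fixed threshold and modulo a fixed integer. This proves Theorem~\ref{counting}.

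In Theorem~\ref{main}, the class $\cM$ is closed under deletion. Write $nM$ for the direct sum of $n$ copies of $M$. The sets $\{L\colon nM\oplus L\in\cM\}$ decrease as $n$ grows, and take finitely many values, so they are eventually constant. Hence a threshold suffices, and the sentence is in \mso. Finally, if $\cG$ is closed under disjoint unions, then $M\oplus L\in\cM$ exactly when $M,L\in\cM$, so the index is at most two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transfer}]
A sentence defining $\cM$ gives one defining $\cG$, by backwards translation. For the converse, assume that $\cG$ is definable, and take the classes from Proposition~\ref{composition}. The \emph{signature} of a matroid, or of a pointed matroid, is the set of classes that contain a representation of it. There are finitely many signatures.

Suppose $K\oplus_{2}L\in\cM$, where $K$ is pointed. By the remark after Theorem~\ref{dfp}, this matroid has a representation built from one of $K$ by a link-sum or loop-sum, followed by a disjoint union if $L$ is disconnected. This representation is in $\cG$. If $K'$ has the same signature as $K$, we can exchange the representation of $K$ for one of $K'$ in the same class. We stay in $\cG$, so $K'\oplus_{2}L\in\cM$. Thus $\cM$ has finite index under $2$-sums, and likewise under direct sums. Now apply Theorem~\ref{counting}, or Theorem~\ref{main} if $\cM$ is minor-closed.
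\end{proof}

\section{Examples}\label{examples}

One might hope that $F(\cG)$ is definable whenever $\cG$ is definable and minor-closed. This is false.

\begin{proposition}
There is a minor-closed, \mst-definable class $\cG$ such that $F(\cG)$ is not \cmso-definable.
\end{proposition}

\begin{proof}
For $n\geq3$, let $\Omega_{n}$ be an $n$-cycle with every edge doubled, whose only balanced cycles are two complementary Hamilton cycles $C_{1}$ and $C_{2}$. Let $\cG$ consist of
\begin{enumerate}
\item the biased graphs with at most one balanced cycle that is not a loop, and
\item those obtained from some $\Omega_{n}$ by adding at most one balanced loop at each vertex.
\end{enumerate}
This class is \mst-definable. The family (i) is minor-closed, and deleting or contracting a link takes a member of (ii) into (i). So $\cG$ is minor-closed.

Let $n\geq5$. The matroid $M_{n}=F(\Omega_{n})$ is connected, has rank $n$, and has $C_{1}$ and $C_{2}$ as circuit-hyperplanes. Suppose $C_{1}$ is a bicycle in some representation of $M_{n}$. Then it misses exactly one vertex, whose star is $C_{2}$. But a circuit has at most four edges at any vertex, a contradiction. So $C_{1}$, and similarly $C_{2}$, is a balanced cycle in every representation.

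Hence any representation of $M_{n}\oplus U_{0,m}$ in $\cG$ belongs to (ii), and has $n$ vertices. So $M_{n}\oplus U_{0,m}\in F(\cG)$ if and only if $m\leq n$. Therefore $F(\cG)$ has infinite index under direct sums.
\end{proof}

Without minor-closure, even the connected matroids need not be definable. Let $\cG$ consist of the balanced graphs obtained from even cycles by doubling alternate edges. This class is \mst-definable. A circuit in which $a$ elements are doubled and $b$ are not, with $a,b\geq2$, is in $F(\cG)$ exactly when $a=b$. So $F(\cG)$ has infinite index under $2$-sums.

Finally, let $\cM$ be the class of circuits of even size. Its representations are cycles and bicycles, whose edges can be counted modulo two in \mst. But \mso\ on a circuit reduces to monadic logic on a set with no structure, which cannot express parity. So counting cannot be removed from the first half of Corollary~\ref{transfer}.

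\end{document}
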